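# Infinite divisibility, contacts and the range of the log-normal law in 1D localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered wires made of independent, identically distributed cells are considered in a limit where the length grows while the energy, the disorder and the leads vary arbitrarily. No weak-disorder, moment or irreducibility condition is imposed; the logarithm of the resistance is only required to be self-averaging. Its lead-independent part, the Floquet exponent, is shown to be additive along the wire, with an error negligible against its own fluctuations. Its distribution is therefore asymptotically infinitely divisible. When the contacts are weak compared with the sample, every limiting distribution of $\ln\rho$ is a convolution of this bulk law with two contact laws, and all such convolutions occur. This gives necessary and sufficient conditions for the log-normal law and for its independence of the boundary conditions. The results hold for any fixed number of channels with separated exponents. For one channel and a broad distribution, there always exist 'internal' leads for which the contact terms disappear.

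## 1. Introduction

A one-channel scatterer with time-reversal symmetry has the transfer matrix

$$
T=\begin{pmatrix}\sqrt{1+\rho}\,e^{i\varphi}&\sqrt\rho\,e^{i\theta}\\ \sqrt\rho\,e^{-i\theta}&\sqrt{1+\rho}\,e^{-i\varphi}\end{pmatrix},
\tag{1}
$$

where $\rho$ is the Landauer resistance. If the phases are uniformly distributed, $\ln(1+\rho)$ is additive on average [1], and the distribution of $\rho$ becomes log-normal at large length $L$.

Suslov [2] studied a weak random potential near the band edge, where the phases are far from uniform. From the evolution equation for $\rho$ and $\psi=\theta-\varphi$ he drew three conclusions:

- The limiting distribution of $\rho$ is still log-normal.
- It does not depend on the boundary conditions, although the phase distribution does. He called this a hidden symmetry.
- It is governed by an 'internal' phase distribution.

He also suggested that a similar symmetry matters for many channels.

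These statements refer to $L\to\infty$ with all other parameters fixed. That limit is well understood. The central limit theorem is known for the norm of a random matrix product [3, 4] and for its spectral radius [5]. Recent work treats a simple top Lyapunov exponent [6] and stable limits [7]. Factors with different distributions are covered under uniform non-degeneracy or contraction conditions [8]. The parameters of the Gaussian have been calculated at weak disorder [9–11], and exact multichannel results are now available for white noise [12, 13].

In a scaling regime, however, the energy, the disorder and the contacts change together with $L$. The distribution of a cell may then degenerate, and the constants in the above theorems are lost. We know of no earlier result that allows this distribution to depend on $L$ without restriction. The purpose of this paper is to find which of the three conclusions survive in that generality.

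A change of ideal leads replaces $T$ by $MTM^{-1}$. Put $\rho=\sinh^2y$, so that $\|T\|=e^y$, and let $e^x$ be the spectral radius of $T$. For $x>0$,

$$
\cosh x=\sqrt{1+\rho}\,|\cos\varphi| .
\tag{2}
$$

The Floquet exponent $x$ is exactly invariant under a change of leads, and $y\ge x$. We shall prove that, on the scale $s$ of the fluctuations,

$$
y=x+C_l(\chi)+C_r(\psi)+o(s),\qquad \chi=\theta+\varphi .
\tag{3}
$$

The three terms are asymptotically independent, and $x$ is asymptotically infinitely divisible. This is an analogue of Khinchin's theorem on sums of independent variables.

Two points need work. First, one does not know in advance any leads in which the transfer matrices of long segments multiply simply. Their existence is deduced from self-averaging alone (Appendix 1). Second, the junction of two segments contributes a term that is not additive. We show that this term must be negligible, because otherwise its many independent copies would make the distribution wider than it is (Sec. 4).

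## 2. Succession of independent cells

Consider a sequence of wires with $N$ channels, where $N$ is fixed. The index $n$ of the sequence is suppressed, and all limits refer to $n\to\infty$. A segment of length $\ell$ has a transfer matrix $G_\ell\in U(N,N)$. Disjoint segments are independent, and the law of a segment depends only on its length. This law may depend on $n$ in any way.

The length may be continuous, as for white noise or Poisson impurities. It may also be an integer, as in the Anderson model, and then $L\to\infty$. A length is called *admissible, of fraction $t$*, if $t\in(0,1]$ is rational and

$$
\ell=tL\ \ \text{(continuum)},\qquad \ell=tL+O(1)\ \ \text{(lattice)}.
$$

All segments below have admissible lengths. Segments are joined only if their total fraction is at most one.

The moduli of the eigenvalues of a transfer matrix are $e^{\pm x_j}$, and its singular values are $e^{\pm y_j}$. Both lists are taken in decreasing order, with $x_N,y_N\ge0$. The eigenchannel resistances are $\rho_j=\sinh^2y_j$, so

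$$
\ln\rho_j=2y_j-\ln4+O(e^{-2y_j}).
$$

We write $\mathbf x=(x_1,\dots,x_N)$ and $\mathbf y=(y_1,\dots,y_N)$.

Let $o_P(m)$ denote a random quantity whose ratio to $m$ tends to zero in probability. The wires are *self-averaging* if there are numbers $m\to\infty$ and $m_1,\dots,m_N$ such that, for all lengths of fraction one,

$$
x_j(G_\ell)=m_j+o_P(m),\qquad m_j-m_{j+1}\ge m\quad(m_{N+1}=-m_N).
\tag{4}
$$

For one channel in the continuum, this says only that $x(G_L)$ is large and its relative fluctuations vanish. On a lattice we also require that adding or removing a few sites does not destroy this property.

Fluctuations are measured on a scale $s>0$ which is not exponentially small:

$$
\max\{0,\ln(1/s)\}=o(m).
\tag{5}
$$

Any $s\ge1$ is allowed. A random number or vector $F$ has *width $O(s)$* if

$$
\liminf_n P(|F-b|\le\Lambda s)>0
$$

for some constant $\Lambda$ and nonrandom $b=b(n)$. This holds if $s$ is the standard deviation or the interquartile range of $F$, or if $(F-b)/s$ converges in distribution.

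The symbol $\mathcal E$ denotes a number, vector or matrix which, for some $c>0$, is smaller than $e^{-cm}$ with probability tending to one. By (5), $\mathcal E=o_P(s)$.

Finally, identical leads on the two sides are called *regular* if, in these leads,

$$
y_j(G_\ell)=t\,m_j+o_P(m)
\tag{6}
$$

for all $j$ and all admissible lengths. Thus $\ln\rho_j$ grows linearly with the length. *Contacts* are further nonrandom edge matrices $T_l,T_r\in U(N,N)$ with $\ln\|T_{l,r}\|=o(m)$. The measured resistances are those of $T=T_lG_LT_r$.

## 3. Multiplication of long segments

The sums $x_1+\dots+x_j$ and $y_1+\dots+y_j$ are the logarithms of the spectral radius and of the norm of the exterior power $\wedge^jG$. In this section and the next it is therefore enough to consider invertible $d\times d$ matrices. We write $x(G)$ for the logarithm of the spectral radius and $y(G)=\ln\|G\|$.

For each exterior power, (4) gives a number $a$ such that, for lengths of fraction one,

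$$
x(G_\ell)=a+o_P(m),\qquad \ln|\lambda_2(G_\ell)|\le a-m+o_P(m).
\tag{7}
$$

Here $\lambda_2$ is the eigenvalue with the second largest modulus. A sequence of Euclidean (Hermitian) norms is called regular if, for all admissible lengths,

$$
y(G_\ell)=ta+o_P(m),\qquad \sigma_2(G_\ell)/\sigma_1(G_\ell)=\mathcal E,
\tag{8}
$$

where $\sigma_1\ge\sigma_2$ are the largest singular values. Regular leads give regular norms on $\wedge^j$ for all $j\le N$.

**Lemma 1.** *Condition (7) implies that a regular sequence of norms exists. For real matrices it can be chosen real.*

The proof is given in Appendix 1. Fix such norms. Every segment then has the form

$$
A=e^{y(A)}\left[u(A)v(A)^*+\mathcal E\right],
$$

where $u$ and $v$ are its leading unit singular vectors. Put

$$
c(A,B)=\ln|v(A)^*u(B)| .
$$

The rules that follow are a simple form of the avalanche principle of Goldstein and Schlag [14]. For adjacent segments,

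$$
AB=e^{y(A)+y(B)}\left[(v(A)^*u(B))\,u(A)v(B)^*+\mathcal E\right].
$$

By (8), $y(AB)=y(A)+y(B)+o_P(m)$, which forces $c(A,B)=o_P(m)$. The first term in the brackets thus dominates, and up to phase factors

$$
u(AB)=u(A)+\mathcal E,\qquad v(AB)=v(B)+\mathcal E .
\tag{9}
$$

So $u$ can be read from any admissible initial piece of a segment, and $v$ from any admissible final piece. Replacing $A$ and $B$ by such pieces changes $c(A,B)$ only by $\mathcal E$. This applies also to $c(A,A)=o_P(m)$, since the two halves of $A$ are independent.

The trace of $A$ is $e^{y(A)}[v(A)^*u(A)+\mathcal E]$, so $|\lambda_1|\ge e^{y(A)-o_P(m)}$. Since $|\lambda_1\lambda_2|\le\sigma_1\sigma_2$, the other eigenvalues are of size $e^{y(A)}\mathcal E$. Hence $x(A)=y(A)+c(A,A)+\mathcal E$.

For any fixed number $p$ of consecutive segments we obtain

$$
x(A_1\cdots A_p)=\sum_{i=1}^p\left[y(A_i)+c(A_i,A_{i+1})\right]+\mathcal E,\qquad A_{p+1}=A_1 .
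\tag{10}
$$

If $\|T_l^{\pm1}\|$ and $\|T_r^{\pm1}\|$ are at most $e^{o(m)}$, then also

$$
\begin{aligned}
y(T_lA_1\cdots A_pT_r)={}&\sum_{i=1}^p y(A_i)+\sum_{i=1}^{p-1}c(A_i,A_{i+1})\\
&+\ln\|T_lu(A_1)\|+\ln\|T_r^*v(A_p)\|+\mathcal E .
\end{aligned}
\tag{11}
$$

## 4. Additivity of the Floquet exponent

For four independent segments define

$$
I=c(A,B)-c(A,B')-c(A',B)+c(A',B').
\tag{12}
$$

This is the logarithm of the modulus of a cross-ratio. By (9), the variables $I$ for different choices of lengths can be coupled so that they differ by $\mathcal E$.

**Lemma 2.** *Suppose that either $F=x(G_L)$ or $F=y(T_lG_LT_r)$ has width $O(s)$. Then $I=o_P(s)$, and for adjacent segments*

$$
x(AB)=x(A)+x(B)+o_P(s).
\tag{13}
$$

*Proof.* Let $Q(X,\lambda)=\sup_zP(z\le X\le z+\lambda)$. We use the Kolmogorov–Rogozin inequality [15]: for independent $X_i$ and $0<\lambda\le\lambda'$,

$$
Q\Big(\sum_iX_i,\lambda'\Big)\le C\,\frac{\lambda'}{\lambda}\Big[\sum_i\big(1-Q(X_i,\lambda)\big)\Big]^{-1/2},
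\tag{14}
$$

with an absolute constant $C$.

Assume that $P(|I|>2\varepsilon s)\ge2\delta$ along a subsequence, for some $\varepsilon,\delta\in(0,1)$. Fix $p$ and cut the wire into $3p+1$ segments of equal fraction:

$$
G_L=S_0\,A_1B_1\,S_1\,A_2B_2\cdots A_pB_p\,S_p .
$$

Take independent copies $A_i',B_i'$ of $A_i,B_i$, and let $I_i$ be the corresponding variables (12). They are independent, and $P(|I_i|>\varepsilon s)\ge\delta$ for large $n$ in the subsequence. By Chebyshev's inequality, at least $\delta p/2$ of them exceed $\varepsilon s$ in modulus, except with probability at most $4/(\delta p)$.

Now choose, independently and uniformly for each $i$, one of the four products $A_iB_i$, $A_iB_i'$, $A_i'B_i$, $A_i'B_i'$, and put it between $S_{i-1}$ and $S_i$. The resulting wire has the same law as $G_L$. By (10) or (11), conditionally on all the matrices,

$$
F=\text{const}+\sum_{i=1}^ph_i+\mathcal E,
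$$

where $h_i$ depends only on the $i$th choice.

The alternating sum of the four values of $h_i$ is $I_i$. If $|I_i|>\varepsilon s$, these values do not fit into an interval of length $\varepsilon s/2$, and so $Q(h_i,\varepsilon s/2)\le3/4$. Thus (14) gives, for any $\Lambda\ge1$ and along the subsequence,

$$
\limsup_nQ(F,2\Lambda s)\le\frac{C'\Lambda}{\varepsilon\sqrt{\delta p}}+\frac4{\delta p}.
$$

Since $p$ is arbitrary, $F$ cannot have width $O(s)$. This contradiction proves $I=o_P(s)$.

Next split $A=A_1A_2$ and $B=B_1B_2$ into halves. By (9) and (10),

$$
x(AB)-x(A)-x(B)=c(A_2,B_1)-c(A_2,A_1)-c(B_2,B_1)+c(B_2,A_1)+\mathcal E .
$$

The right-hand side is a variable of the form (12), up to $\mathcal E$. This proves (13). ∎

The auxiliary norm does not appear in (13). We may therefore use a different norm for each exterior power.

## 5. Distribution in the bulk

Recall that a law is infinitely divisible if, for every $p$, it is the law of a sum of $p$ independent, identically distributed terms. Such a law consists of a Gaussian part and a jump part described by a Lévy measure $\Pi$.

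**Theorem 1.** *Let the wires be self-averaging, and let $\mathbf x(G_L)$ have width $O(s)$.*

*(a) For adjacent segments, $\mathbf x(AB)=\mathbf x(A)+\mathbf x(B)+o_P(s)$.*

*(b) For each $j$, the Lévy distance from the law of $x_j(G_L)/s$ to the set of infinitely divisible laws tends to zero.*

*(c) If $(\mathbf x(G_L)-\mathbf b)/s$ converges to a law $\mu_0$ on $\mathbb R^N$, then $\mu_0$ is infinitely divisible. It is Gaussian, possibly degenerate, if and only if for every $\varepsilon>0$*

$$
\lim_{p\to\infty}\limsup_n\ p\,P\left(|\mathbf x(G_{L/p})-\mathbf b_p|>\varepsilon s\right)=0 .
\tag{15}
$$

*Here $\mathbf b_p$ is the vector of medians, and $L/p$ is rounded down on a lattice.*

*Proof.* Part (a) follows from Lemmas 1 and 2, applied to $\wedge^jG$ for $j=1,\dots,N$.

Take any length $\ell$ of fraction $1/p$. Cut the wire into $p-1$ segments of this length and one remainder, also of fraction $1/p$. By (a), $\mathbf x(G_L)$ is a sum of $p$ independent terms, up to $o_P(s)$.

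This sum has width $O(s)$. Applying (14) to each coordinate, we find for $0<\varepsilon<1$

$$
\limsup_nP\left(|\mathbf x(G_\ell)-\mathbf b_\ell|>\varepsilon s\right)\le\frac{C}{\varepsilon^2p},
\tag{16}
$$

where $\mathbf b_\ell$ is the vector of medians and $C$ does not depend on $p$, $\varepsilon$ or $\ell$. We used the fact that an interval of probability greater than $1/2$ contains the median. The bound applies to the remainder too, since $\ell$ was arbitrary.

Kolmogorov's uniform limit theorem [16] states that, if independent real variables satisfy $P(|Z_i|>\varepsilon)\le\varepsilon$, then their sum is within Lévy distance $C\varepsilon^{1/5}$ of an infinitely divisible law. By (16) it applies with $\varepsilon=p^{-1/4}$ for large $p$. Letting first $n$ and then $p$ tend to infinity proves (b).

For (c), let $p=p(n)\to\infty$ so slowly that the total error in (a) is still $o_P(s)$, and the probabilities in (16) tend to zero for every $\varepsilon$. The centered and rescaled terms form an array of independent, uniformly negligible vectors $Z_i$. By Khinchin's theorem, every limit of their shifted sums is infinitely divisible [17, Theorem 9.3].

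Such a limit is Gaussian exactly when $\sum_iP(|Z_i|>\varepsilon)\to0$ for all $\varepsilon>0$ [18, §26]. The remainder segment contributes $o(1)$ to this sum. The equivalence holds for every sufficiently slow $p(n)$, also along subsequences, which gives (15). ∎

Thus the bulk law can fail to be Gaussian in only one way: a vanishing fraction of the wire produces a finite fraction of the total fluctuation.

For one channel the theorem has a form that refers to a single wire.

**Corollary.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. Take any one-channel wire of continuous length whose exponent satisfies*

$$
P(|x-b|\le\eta b)\ge1-\eta,\qquad b\ge1/\eta,
\tag{17}
$$

*and let $s\ge1$.*

*(i) If $P(|x-b|\le s)\ge1/2$, then $(x-b)/s$ is within Lévy distance $\varepsilon$ of an infinitely divisible law.*

*(ii) If $b$ and $s$ are the mean and standard deviation of $x$, and $\langle(x-b)^4\rangle\le(3+\eta)s^4$, then the distribution function of $(x-b)/s$ differs from the standard normal one by at most $\varepsilon$.*

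*The same holds on a lattice if $L>1/\eta$ and (17) is valid for all lengths within $1/\eta$ of $L$.*

*Proof.* Otherwise there is a sequence of counterexamples with $\eta\to0$, and it is self-averaging. In case (i) this contradicts Theorem 1(b).

In case (ii), any subsequential limit is infinitely divisible, with mean zero, variance one and fourth moment at most three. Its fourth cumulant equals $\int z^4\,\Pi(dz)\ge0$. Hence $\Pi=0$ and the limit is standard normal, which is again a contradiction. ∎

The last step is the fourth-moment argument for infinitely divisible laws [19]. The number $\eta$ is the same for all models, all energies and all strengths of disorder.

For one channel in the continuum, even the hypothesis (4) can be removed. Suppose that $s\ge1$ and $(x-b)/s\to\mu_0$. If $b/s$ is bounded above along a subsequence, then $\mu_0$ is supported on a half-line, because $x\ge0$. Otherwise $b/s\to\infty$, and (4) holds. Therefore *every limit law whose support is unbounded below is infinitely divisible*. In particular, a nondegenerate Gaussian limit implies both self-averaging and (15).

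## 6. Dependence on the contacts

**Theorem 2.** *Let the wires be self-averaging, let the leads be regular, and let $T=T_lG_LT_r$ include any contacts. Suppose that $(\mathbf y(T)-\mathbf b)/s$ converges to a law $\mu$. Then*

$$
\mathbf y(T)=\mathbf x(G_L)+\mathbf C_l+\mathbf C_r+o_P(s).
\tag{18}
$$

*The term $\mathbf C_l$ is a function of $T_l$ and the left singular vectors of $G_L$. The term $\mathbf C_r$ is a function of $T_r$ and the right singular vectors.*

*After centering and division by $s$, the three terms are tight, and they are independent in every joint limit. Consequently*

$$
\mu=\mu_0*\mu_l*\mu_r ,
\tag{19}
$$

*where $\mu_0$ is a subsequential limit law of the Floquet exponents. It is infinitely divisible and does not involve the contacts.*

*Proof.* Work first in one exterior power, and let $u,v$ be the singular vectors of $G_L$. By (9) they are independent up to $\mathcal E$. Lemma 2, applied to $F=y(T)$, gives $I=o_P(s)$ and additivity.

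By Fubini's theorem we can freeze the two primed segments in (12). This produces nonrandom unit vectors $u_0,v_0$, depending on $n$, such that

$$
\ln\left|\frac{(v^*u)(v_0^*u_0)}{(v^*u_0)(v_0^*u)}\right|=o_P(s).
\tag{20}
$$

They can be chosen so that the logarithm of the modulus of each of the four scalar products is $o_P(m)$.

Subtracting (10) from (11), both with $p=1$, and using (20), we get

$$
y(T)=x(G_L)+\ln\frac{\|T_lu\|}{|v_0^*u|}+\ln\frac{\|T_r^*v\|\,|v_0^*u_0|}{|v^*u_0|}+o_P(s).
\tag{21}
$$

Differences of (21) for consecutive exterior powers give (18).

Now write $G_L=ASB$, where $A$ and $B$ have fraction $1/p$ and $p\ge3$. By (9), the contact terms can be evaluated on $A$ and $B$ with error $\mathcal E$. Therefore

$$
\mathbf y(T)=[\mathbf x(A)+\mathbf C_l(A)]+\mathbf x(S)+[\mathbf x(B)+\mathbf C_r(B)]+o_P(s),
$$

and the three groups of terms are independent.

If a sum of independent terms is tight, each term is tight after centering. Taking $p=3$, we see that $\mathbf x(G_\ell)$ is tight on the scale $s$ for every length of fraction $1/3$. By additivity so is $\mathbf x(G_L)$. It follows that both contact terms are tight as well, and that Theorem 1 applies.

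Finally, by (16), the fluctuations of $\mathbf x(A)/s$ and $\mathbf x(B)/s$ vanish as $p\to\infty$. The rescaled and centered triple $(\mathbf x(G_L),\mathbf C_l,\mathbf C_r)$ is thus approximated in probability, as closely as we please, by the independent triple $(\mathbf x(S),\mathbf C_l(A),\mathbf C_r(B))$. Every joint limit is therefore a product measure. ∎

Equation (19) gives the exact conditions for the first two conclusions of [2].

- By Cramér's theorem, the limit is log-normal if and only if $\mu_0$, $\mu_l$ and $\mu_r$ are all Gaussian, possibly degenerate. For $\mu_0$ this is condition (15).
- The limit equals the bulk law up to a shift if and only if $\mu_l$ and $\mu_r$ are point masses. Indeed, equality forces their characteristic functions to have modulus one near the origin.

Because the exponents are separated, the conductance $g=\sum_j(1+\rho_j)^{-1}$ satisfies $\ln g=-\ln\rho_N+\mathcal E$. The last component of (19) therefore describes $\ln g$ in a multichannel wire.

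When the wire parameters and contacts are fixed, as in [2], the limit theorem of [5] gives a Gaussian $\mu_0$ with $s\sim\sqrt L$. The contacts change $y$ only by $O(1)$, and (19) reduces to the usual log-normal law.

## 7. Internal phase distribution

For one channel and large $\rho$, the singular vectors of (1) are

$$
u=\frac1{\sqrt2}\begin{pmatrix}e^{i\chi/2}\\e^{-i\chi/2}\end{pmatrix},\qquad
v=\frac1{\sqrt2}\begin{pmatrix}e^{i\psi/2}\\e^{-i\psi/2}\end{pmatrix},\qquad v^*u=\cos\varphi .
$$

Thus (21) is the formula (3): each contact acts through one of the two reflection phases.

After an overall phase is removed, the transfer matrices are unitarily equivalent to matrices in $SL(2,\mathbb R)$. Any real Euclidean norm then corresponds to a choice of ideal leads (see Sec. 7 of [2]).

**Theorem 3.** *Self-averaging one-channel wires always have regular leads. If in addition $x(G_L)$ has width $O(s)$ and $s\to\infty$, there are nonrandom regular leads for which*

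$$
y(G_L)=x(G_L)+o_P(s).
\tag{22}
$$

*Proof.* The first statement is Lemma 1. For the second, take the real vectors $u_0,v_0$ of (20), which exist by Lemma 2. Let $e_1=u_0$, let $e_2$ be a unit vector orthogonal to $v_0$, and let $e^1,e^2$ be the dual basis. This basis has condition number $e^{o(m)}$. Write

$$
u\propto e_1+\alpha e_2,\qquad v\propto e^1+\beta e^2 .
$$

By (9), we may take $\alpha$ and $\beta$ from different halves of the wire, so they are independent. Their moduli are at most $e^{o_P(m)}$, and (20) becomes

$$
\ln|1+\alpha\beta|=o_P(s).
$$

Since $s\to\infty$, it follows that $\ln|\alpha|+\ln|\beta|\le o_P(s)$. Choose $\delta\to0$ so slowly that

$$
P(\ln|\alpha\beta|>\delta s)<\delta^2,\qquad P(\ln|\alpha|>\delta m)<\delta,\qquad P(\ln|\beta|>\delta m)<\delta .
$$

Put $\alpha_*=\sup\{z:P(\ln|\alpha|\ge z)\ge\delta\}$, and define $\beta_*$ in the same way; the value $-\infty$ is allowed. Then $\alpha_*,\beta_*\le\delta m$. By independence, $\alpha_*+\beta_*\le\delta s$.

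The interval $[\alpha_*-\delta s,\,-\beta_*]$ therefore contains a number $\tau$ with $|\tau|\le\delta m$. With probability at least $1-2\delta$,

$$
|\alpha|e^{-\tau}\le e^{\delta s},\qquad|\beta|e^{\tau}\le1 .
$$

Declare $e_1$ and $e^\tau e_2$ to be orthonormal. This changes the norm by a factor $e^{o(m)}$, so the new leads are regular. In these leads,

$$
c(G_L,G_L)=\ln\frac{|1+\alpha\beta|}{\sqrt{(1+\alpha^2e^{-2\tau})(1+\beta^2e^{2\tau})}}+\mathcal E=o_P(s).
$$

Equation (10) now gives (22). ∎

For any identical leads, $y\ge x$ in every sample. Theorem 3 says that a single choice of leads, made before the disorder is drawn, attains this bound to accuracy $o(s)$ in most samples.

The phase distribution seen from such leads may be called internal. It is characterized by $\ln|\cos\varphi|=o_P(s)$. This definition differs from the fitting of two moments used in [2], and it does not fix the leads uniquely. With these leads, Theorem 1 applies directly to $\ln\rho$.

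## 8. Departures from the log-normal law

Nothing further can be said in general about the three factors in (19).

**Theorem 4.** *Let $\mu_0$ be any infinitely divisible law on $\mathbb R$, let $\mu_l,\mu_r$ be any laws, and let $s\ge1$ be any sequence. There are self-averaging one-channel wires, with regular leads and contacts, for which $x$ and $y$ have the limit laws $\mu_0$ and $\mu_0*\mu_l*\mu_r$ on the scale $s$.*

The construction is given in Appendix 2. Both kinds of departure already occur in the weakly disordered Anderson model

$$
\Psi_{j+1}+\Psi_{j-1}+V_j\Psi_j=E\Psi_j .
$$

Fix $E=2\cosh\kappa$ in the forbidden band. In the eigenbasis of the clean chain, the cell matrix is

$$
g_j=\begin{pmatrix}1-\epsilon_j&-\epsilon_j\\ \epsilon_j&1+\epsilon_j\end{pmatrix}\begin{pmatrix}e^\kappa&0\\0&e^{-\kappa}\end{pmatrix},\qquad\epsilon_j=\frac{V_j}{2\sinh\kappa}.
\tag{23}
$$

**Rare impurities.** Let $V_j=w$ with probability $\nu/L$ and $V_j=0$ otherwise, where $0<w<2\sinh\kappa$. With probability tending to one, the impurities are at least $\sqrt L$ sites away from each other and from the ends. Multiplying the matrices (23) gives

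$$
x=\kappa L+K\ln\Big(1-\frac{w}{2\sinh\kappa}\Big)+o_P(1),
$$

where the number $K$ of impurities tends to a Poisson variable with mean $\nu$. The bulk law is Poisson, although $w$ may be arbitrarily small and the wire is infinitely longer than the localization length.

**A resonant contact.** Let $V_j=W\xi_j$ with independent fair signs $\xi_j$, and let $W\to0$ with $L=\lfloor W^{-2}\rfloor$. Let $(1,a_j)$ be the direction of $g_j\cdots g_L(1,0)^{\mathsf T}$. From (23),

$$
a_j=e^{-2\kappa}a_{j+1}+\epsilon_j+O(W^2),\qquad a_j=O(W),
$$

$$
\ln(G_L)_{11}=\kappa L-\sum_j\epsilon_j-e^{-2\kappa}\sum_j\epsilon_ja_{j+1}-\frac12\sum_j\epsilon_j^2+O(LW^3).
$$

The second sum is a martingale with variance $O(LW^4)\to0$, and the third is nonrandom. The same recursion for rows gives $(G_L)_{12}/(G_L)_{11}=O(W)$. Hence $x=\ln(G_L)_{11}+o(1)$, and $\mu_0$ is Gaussian with variance $1/(4\sinh^2\kappa)$.

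Now take $T_r=1$ and $T_l=\mathrm{diag}(W,1/W)$. This opaque contact is tuned to a surface state of the clean chain. We obtain

$$
y=x+\ln\Big|\sum_{j\ge1}e^{-2\kappa(j-1)}\xi_j\Big|-\ln(2\sinh\kappa)+o_P(1).
$$

The series is bounded and has no atoms, so the contact law is nondegenerate and not Gaussian. The limiting distribution thus depends on the boundary conditions and is not log-normal. This does not contradict the fixed-parameter limit of [2], but it shows that the limit is not uniform.

**Necessity of the hypotheses.** For diagonal cells with symmetric increments of finite variance, as in a critical random-hopping chain, $x$ is the modulus of a random walk. Its limit law is half-normal. For two uncoupled channels with equal exponents, $x_1$ tends to the maximum of two Gaussian variables.

Neither law is infinitely divisible, because a nonzero Lévy measure is incompatible with tails bounded by $\exp(-c|z|^{1+\delta})$ [17, Theorem 26.1]. So neither part of (4) can be dropped.

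The same tail argument applies to the Tracy–Widom laws [20], which are observed for $\ln g$ in two dimensions [21]. By Theorem 1 they cannot be the bulk law of a wire with a bounded number of channels satisfying (4).

## 9. Conclusion

For self-averaging wires of independent cells, the Floquet exponent is exactly independent of the leads and asymptotically additive. Its limit laws are precisely the infinitely divisible ones. Each contact adds one independent term, which depends on the reflection phases at its own end.

The log-normal, boundary-independent law of [2] is the case in which the Lévy measure vanishes and both contact terms are degenerate. For one channel and a broad distribution, the second condition can always be arranged by the choice of leads.

The results have definite limits. They give no rate of convergence, and they do not calculate the mean or variance in a particular model. Correlations between cells are not covered. For $N>1$, Theorem 1 needs no choice of leads, but the existence of leads regular for all channels at once is a hypothesis of Theorem 2.

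## *Appendix 1.* Existence of regular norms

For a bounded set $\mathcal K$ of $d\times d$ matrices, let $\|\mathcal K\|$ be the supremum of their norms, and let $\mathcal K^j$ be the set of products of $j$ elements. The joint spectral radius is $\mathcal R(\mathcal K)=\lim_j\|\mathcal K^j\|^{1/j}$. We use Theorems A and B of Bochi [22]:

$$
\|\mathcal K^d\|\le C\,\mathcal R(\mathcal K)\,\|\mathcal K\|^{d-1}\quad\text{for every operator norm},
\tag{A.1}
$$

$$
\mathcal R(\mathcal K)\le C\max_{j\le k_0}\ \sup_{A\in\mathcal K^j}e^{x(A)/j}.
\tag{A.2}
$$

The constants $C$ and $k_0$ depend only on $d$. Also, $\mathcal R(\mathcal K)$ is the infimum of $\|\mathcal K\|$ over all operator norms (Rota and Strang; see [22]). By John's theorem, every norm is within a factor depending only on $d$ of a Euclidean norm.

These inequalities concern all products of elements of a set, whereas (7) concerns typical products of independent matrices. The first two steps below pass from one to the other.

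**1. Random boxes.** The *box* of a finite list of vectors is the set of their linear combinations with coefficients of modulus at most one.

Among $M+1$ vectors in a space of dimension $r$, choose a basis of their span with maximal volume. By Cramer's rule, the other vectors lie in its box. Thus at most $r$ of the vectors lie outside the box of the remaining ones.

If the vectors are independent and identically distributed, symmetry shows that the last lies outside the box of the first $M$ with probability at most $r/(M+1)$.

**2. A typical set with bounded products.** Fix an integer $k$ and $\eta>0$. In the continuum let $\mathcal Q=\{L/k\}$. On a lattice let $\mathcal Q$ consist of the integers within $2k$ of $\lfloor L/k\rfloor$.

We claim that for large $n$ there is a bounded set $\mathcal K$ such that $P(G_\ell\in\mathcal K)\ge1-\eta$ for all $\ell\in\mathcal Q$, and

$$
x(A)\le a+\eta m,\qquad x(\wedge^2A)\le2a-m+\eta m\qquad\text{for all }A\in\mathcal K^k .
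\tag{A.3}
$$

Draw $k$ independent lists $\mathcal S_1,\dots,\mathcal S_k$, each containing $M$ independent copies of $G_\ell$ for every $\ell\in\mathcal Q$. A product of one element from each list is a segment of fraction one. There are boundedly many such products, so by (7) they all satisfy $x\le a+\eta m/2$ with probability tending to one.

Let $\mathcal K'$ be the set of matrices $A$ such that $\wedge^jA$ lies in the box of $\wedge^j\mathcal S_i$, for all $i\le k$ and $j\le d$. This set is bounded. By step 1, the probability that a fresh $G_\ell$ lies outside it, averaged over the lists, is at most $k4^d/(M+1)$.

Take $M$ large, depending only on $k,\eta,d$. By Markov's inequality, we can fix the lists so that the preceding bound on $x$ holds and $P(G_\ell\notin\mathcal K')\le\eta/2$ for all $\ell\in\mathcal Q$.

The trace of $\wedge^jA_1\cdots\wedge^jA_k$ is linear in each factor. Hence, for $A_i\in\mathcal K'$,

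$$
\left|\operatorname{tr}\wedge^j(A_1\cdots A_k)\right|\le(M|\mathcal Q|)^k\,2^d\,e^{j(a+\eta m/2)} .
$$

Up to sign, these traces are the coefficients $c_j$ of the characteristic polynomial. Its roots are bounded by $2\max_j|c_j|^{1/j}$. Since $m\to\infty$, the first inequality of (A.3) follows.

The same construction for the matrices $\wedge^2G_\ell$ gives a set $\mathcal K''$ satisfying the second inequality. Put

$$
\mathcal K=\{A\in\mathcal K':\ \wedge^2A\in\mathcal K''\}.
$$

This proves the claim.

**3. Choice of the norm.** Let $D=d(d-1)/2$. Take $k$ divisible by $k_0!$ for both dimensions $d$ and $D$. If $A\in\mathcal K^j$ with $j\le k_0$, then $A^{k/j}\in\mathcal K^k$. Thus (A.2) and (A.3) give

$$
\mathcal R(\mathcal K)\le Ce^{(a+\eta m)/k},\qquad\mathcal R(\wedge^2\mathcal K)\le Ce^{(2a-m+\eta m)/k}.
$$

Choose a Euclidean norm with $\|\mathcal K\|\le C'e^{(a+\eta m)/k}$. For real matrices, restrict the Rota–Strang norm to $\mathbb R^d$ before applying John's theorem.

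In the induced norm, $\|\wedge^2\mathcal K\|\le\|\mathcal K\|^2$. Applying (A.1) in dimension $D$, we find

$$
\|(\wedge^2\mathcal K)^D\|\le C''\exp\frac{2D(a+\eta m)-m}{k}.
$$

**4. All admissible lengths.** Let $\ell$ have fraction $t$. If $k$ is a sufficiently large factorial, then $tk$ is a multiple of $D$, and $\ell$ is a sum of $tk$ lengths from $\mathcal Q$. With probability at least $1-k\eta$, step 3 gives

$$
y(G_\ell)\le t(a+\eta m)+O(k),
$$

$$
\ln\|\wedge^2G_\ell\|\le2t(a+\eta m)-\frac{tm}{D}+O(k).
$$

Put $\eta=k^{-2}$, and let $k$ run through the factorials so slowly with $n$ that step 2 remains valid and $k=o(m)$. We obtain one sequence of norms for which, at every admissible length,

$$
y(G_\ell)\le ta+o_P(m),\qquad\ln\|\wedge^2G_\ell\|\le2ta-\frac{tm}{D}+o_P(m).
\tag{A.4}
$$

For $t<1$, complete the segment to the full wire by an independent segment $G'$. Then

$$
a-o_P(m)\le x(G_\ell G')\le y(G_\ell)+y(G')\le y(G_\ell)+(1-t)a+o_P(m).
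$$

For $t=1$, use $y\ge x$ directly. In both cases $y(G_\ell)=ta+o_P(m)$. Finally,

$$
\frac{\sigma_2}{\sigma_1}=\frac{\|\wedge^2G_\ell\|}{\|G_\ell\|^2}\le\exp\Big(-\frac{tm}{D}+o_P(m)\Big).
$$

This proves Lemma 1. ∎

## *Appendix 2.* Realization of all limit laws

Let $L=n$. Take independent variables $\zeta_j,Z_j^l,Z_j^r$, where the law of $\zeta_j$ is the $L$th convolution root of $\mu_0$, and $Z_j^l,Z_j^r$ have laws $\mu_l,\mu_r$.

Choose $R\ge sL$ so large that, with probability tending to one, all these variables with $j\le2L$ have modulus at most $R/(4s)$. Define the cells

$$
g_j=\begin{pmatrix}1&0\\ \alpha_j&1\end{pmatrix}\begin{pmatrix}\lambda_j&0\\0&\lambda_j^{-1}\end{pmatrix}\begin{pmatrix}1&\beta_j\\0&1\end{pmatrix},
$$

$$
\lambda_j=e^{2R+s\zeta_j},\qquad\alpha_j=e^{-R+sZ_j^l},\qquad\beta_j=e^{-R+sZ_j^r}.
$$

On the event just described, $\alpha_j,\beta_j\le e^{-3R/4}$ and $\lambda_j^{-2}\le e^{-7R/2}$. Multiplication gives, for $\ell\le2L$,

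$$
G_\ell=\Big(\prod_{j\le\ell}\lambda_j\Big)\left[(1+o(1))\begin{pmatrix}1\\ \alpha_1\end{pmatrix}\begin{pmatrix}1&\beta_\ell\end{pmatrix}+O(Le^{-7R/2})\right].
$$

Hence (4) and (6) hold with $m=RL$ and $m_1=2RL$.

Take $T_l=T_r=\mathrm{diag}(e^{-R},e^R)$, so that $\ln\|T_{l,r}\|=R=o(m)$. After multiplication by the contacts, the main term in the brackets has norm

$$
(1+o(1))\,e^{s(Z_1^l+Z_L^r)}\ge(1+o(1))\,e^{-R/2},
$$

while the error is $O(Le^{-3R/2})$. Therefore

$$
x=2RL+s\sum_{j\le L}\zeta_j+o_P(1),\qquad y=x+sZ_1^l+sZ_L^r+o_P(1).
$$

This proves Theorem 4. ∎
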